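\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\LARGE Parabolic flows with dynamic boundary flux\\[4pt] and a measurable, weakly coercive nonlinearity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Abstract. We prove that the equation $y_t-\nabla\cdot\beta(t,x,\nabla y)\ni f$, with a dynamic boundary condition, has a solution for every maximal monotone graph $\beta$ that is measurable in $(t,x)$ and weakly coercive. No potential, symmetry, doubling condition or continuity in $t$ or $x$ is needed. The solution is a limit of an implicit difference scheme. Uniqueness holds for isotropic growth balanced in $x$, however rough the dependence on $t$. For time-independent potentials, solutions satisfying the energy inequality are unique if and only if there is no Lavrentiev gap.}

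\medskip

{\small MSC 2020: 35K55, 35K61, 35A02, 47H05, 65M12}

{\small Keywords: dynamic boundary conditions, maximal monotone graphs, nonstandard growth, difference scheme, Lavrentiev phenomenon}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded Lipschitz domain with boundary $\Gamma$ and outward normal $\nu$, and let $0<T<\infty$. We are concerned with the Wentzell problem
\begin{align}
y_t-\nabla\cdot\beta(t,x,\nabla y)&\ni f \quad\text{in } Q:=(0,T)\times\Omega,\label{e1}\\
y_t+\beta(t,x,\nabla y)\cdot\nu&\ni g\quad\text{on }\Sigma:=(0,T)\times\Gamma,\label{e2}\\
y(0)&=y_0.\label{e3}
\end{align}

A function $j(t,x,r)$ will be called \emph{admissible} if it is measurable in $(t,x)$ and convex in $r\in\R^N$, $j\ge0$, $j(t,x,0)=0$, and
\[
j(\cdot,\cdot,r),\ j^*(\cdot,\cdot,r)\in L^1(Q)\quad\text{for every }r\in\R^N,
\]
where $j^*$ is the conjugate in $r$. Existence will be proved under the first two hypotheses below. The others serve for uniqueness and regularity.

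\medskip

(H$_1$) For a.e.\ $(t,x)$, $\beta(t,x,\cdot)$ is a maximal monotone graph in $\R^N\times\R^N$ with $0\in\beta(t,x,0)$. The map $(t,x)\mapsto(I+\lambda\beta(t,x,\cdot))^{-1}r$ is measurable for all $\lambda>0$, $r\in\R^N$.

(H$_2$) (weak coercivity) For every $M>0$ there is $a_M\in L^1(Q)$ such that
\begin{equation}\label{coer}
M(|r|+|\omega|)\le\omega\cdot r+a_M(t,x)\quad\text{whenever }\omega\in\beta(t,x,r).
\end{equation}

(H$_3$) (potential case) $\beta=\partial j$ with $j$ admissible.

(H$_4$) (isotropy and balance in $x$) There are an admissible $j$, $K\ge1$ and $a\in L^1(Q)$ such that, for a.e.\ $(t,x,x')$,
\begin{align}
j(t,x,r)+j^*(t,x,\omega)&\le K\,\omega\cdot r+a(t,x)&&\text{if }\omega\in\beta(t,x,r),\label{iso1}\\
j(t,x,r/K)&\le j(t,x',r')+a(t,x)&&\text{if }|r|=|r'|\le|x-x'|^{-1}.\label{iso2}
\end{align}

(H$_5$) (one-sided regularity in $t$) (H$_3$) holds, $j$ is defined for every $t\in[0,T]$, $j(0,\cdot,r)\in L^1(\Omega)$ for all $r$, and for some nondecreasing $A:[0,T]\to\R$,
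\begin{equation}\label{time}
1+j(t,x,r)\le e^{A(t)-A(s)}(1+j(s,x,r))\quad\text{for }s\le t.
\end{equation}

Hypothesis (H$_3$) implies (H$_1$), (H$_2$) and \eqref{iso1}. It covers, for example,
\[
j(t,x,r)=|r|\log(1+|r|)+\alpha(t,x)(e^{r_1}-1-r_1),\qquad 0\le\alpha\in L^1(Q),
\]
which is in general neither symmetric at infinity, nor doubling, nor continuous in $(t,x)$. Condition \eqref{iso2} holds for potentials of $p$-growth and for every $j=j(t,|r|)$. It also holds for $|r|^p+\alpha(t,x)|r|^q$ if $0\le\alpha\in L^\infty(0,T;C^{0,\tau}(\Ob))$ and $1<p\le q\le p+\tau$.

Problem \eqref{e1}--\eqref{e3} was studied by Barbu, Favini and Marinoschi \cite{BFM}, with the same normalization at $r=0$. Their Theorem 4.4 treats smooth domains, initial data of finite energy and $\beta=\partial j$. There $j$ is continuous, $j$ and $j^*$ are uniformly superlinear, $j$ is symmetric at infinity,
\begin{equation}\label{sym}
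j(t,x,-r)\le\gamma_1j(t,x,r)+\gamma_2,
\end{equation}
and $j(t,x,r)\le j(s,x,r)+L|t-s|j(t,x,r)$. These assumptions imply (H$_5$) with $A(t)=Lt$.

More is known for the Dirichlet problem. Alkhutov and Zhikov \cite{AZ} proved existence for the $p(t,x)$-Laplacian with a measurable exponent separated from $1$ and $\infty$. Zhikov and Pastukhova \cite{ZP} treated nonstandard power growth by compensated compactness. For growth governed by a general even $N$-function, Chlebicka, Gwiazda and Zatorska-Goldstein \cite{CGZ} obtain existence under reflexivity or a balance condition in $(t,x)$. Bul\'{\i}\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} need the balance condition in $x$ only, and prove uniqueness in the isotropic case.

Our main result, Theorem 3.4, gives existence under (H$_1$) and (H$_2$) alone. It removes the potential, the symmetry and all regularity in $(t,x)$ from the existence of weak solutions in \cite{BFM}. Its proof applies to the Dirichlet problem as well, where it removes the evenness, balance and reflexivity assumptions of \cite{CGZ,BGS}. We never approximate the solution by smooth functions. The limit flux is identified pointwise, by comparing the discrete solutions with affine functions on small cylinders. The argument combines truncated test functions, as in Boccardo and Murat \cite{BM}, with a blow-up in the spirit of Fonseca and M\"uller \cite{FM}.

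The paper is organized as follows. Section 3 contains the existence theorem. In Section 4 we prove uniqueness and convergence of the whole scheme under (H$_4$). In Section 5 we obtain strong solutions under (H$_5$), without \eqref{sym}, and relate uniqueness to the Lavrentiev gap. Three examples show the limits of these results. The first shows that the uniqueness assertion of \cite[Theorem 4.4]{BFM} needs an additional hypothesis.

\section{Notation and functional framework}

Let $\mu=dx+d\sigma$ on $\Ob$, where $\sigma$ is the surface measure on $\Gamma$. We set
\[
X=L^2(\Ob,\mu)=L^2(\Omega)\times L^2(\Gamma),
\]
with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. A function in $W^{1,1}(\Omega)$ is always identified with the pair formed by itself and its trace, and $U:=W^{1,1}(\Omega)\cap X$. The space $C^1(\Ob)$ is dense in $X$. The data satisfy
\begin{equation}\label{data}
y_0\in X,\qquad F:=(f,g)\in L^1(0,T;X).
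\end{equation}
We write $\langle v\rangle_E$ for the mean of $v$ over $E$, and often omit the arguments $(t,x)$.

We use two standard inequalities on Lipschitz domains. For $u\in W^{1,1}(\Omega)$ and $\delta>0$,
\begin{equation}\label{tr}
\|u\|_{L^1(\Gamma)}\le C\int_{\Omega\cap\{\operatorname{dist}(\cdot,\Gamma)<\delta\}}|\nabla u|\,dx+C_\delta\|u\|_{L^1(\Omega)}.
\end{equation}
There is also $\kappa\ge8$ such that, for small $\varepsilon$, $x\in\Ob$ and a suitable $c=c(u,x,\varepsilon)$,
\begin{equation}\label{poi}
\int_{\Omega\cap B(x,8\varepsilon)}|u-c|+\varepsilon\int_{\Gamma\cap B(x,8\varepsilon)}|u-c|\,d\sigma\le C\varepsilon\int_{\Omega\cap B(x,\kappa\varepsilon)}|\nabla u|.
\end{equation}

Integrals of nonnegative convex Carath\'eodory integrands are weakly lower semicontinuous (l.s.c.) on $L^1$. If $j$ is admissible, then $\max_{|r|\le M}j^*(\cdot,\cdot,r)\in L^1(Q)$ by convexity, and
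\[
M|r|\le j(r)+\max_{|\omega|\le M}j^*(\omega).
\]
The same holds with $j$ and $j^*$ interchanged. By the Dunford--Pettis theorem, a bound on $\int j(v)$ or $\int j^*(v)$ thus gives weak compactness in $L^1$. Finally, by Egorov's theorem,
\begin{equation}\label{prod}
v_n\wto v\text{ in }L^1,\quad |b_n|\le C,\quad b_n\to b\text{ a.e.}\quad\Longrightarrow\quad\int b_nv_n\to\int bv.
\end{equation}

\head{Definition 2.1.} A \emph{weak solution} to \eqref{e1}--\eqref{e3} is a weakly continuous function $y:[0,T]\to X$, with $y\in L^1(0,T;W^{1,1}(\Omega))$, for which there is $\eta\in L^1(Q)^N$ such that $\eta\in\beta(t,x,\nabla y)$ a.e., $\eta\cdot\nabla y\in L^1(Q)$, and
\begin{equation}\label{weak}
(y(t),\psi)+\int_0^t\!\!\int_\Omega\eta\cdot\nabla\psi=(y_0,\psi)+\int_0^t(F,\psi)
\end{equation}
for all $t\in[0,T]$ and $\psi\in C^1(\Ob)$. It is an \emph{energy solution} if, for all $t$,
\begin{equation}\label{en}
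\frac12\|y(t)\|^2+\int_0^t\!\!\int_\Omega\eta\cdot\nabla y\le\frac12\|y_0\|^2+\int_0^t(F,y).
\end{equation}
It is a \emph{strong solution} if $y\in W^{1,2}([0,T];X)$ and $F\in L^2(0,T;X)$.

\medskip

For a strong solution, \eqref{weak} says that $\nabla\cdot\eta=y_t-f\in L^2(Q)$ and that the normal trace given by Green's formula is $\eta\cdot\nu=g-y_t\in L^2(\Sigma)$. Uniqueness always refers to $y$, not to $\eta$.

\section{The measurable case}

Throughout this section we assume (H$_1$), (H$_2$) and \eqref{data}.

\subsection{Solvability and stability of the time-discretized system}

For $0\le\lambda<1$ define the graph
\[
\beta^\lambda(t,x,\cdot)=\{(p+\lambda\zeta,\ \zeta+\lambda p):\ \zeta\in\beta(t,x,p)\},
\]
so that $\beta^0=\beta$. Since
\[
(p+\lambda\zeta)\cdot(\zeta+\lambda p)=(1+\lambda^2)\,p\cdot\zeta+\lambda(|p|^2+|\zeta|^2),
\]
this graph is monotone and satisfies \eqref{coer} with $a_{2M}$ in place of $a_M$. For $\lambda>0$, the same identity applied to differences, together with Minty's theorem, shows that $\beta^\lambda$ is a Carath\'eodory map which is Lipschitz and strongly monotone in $r$, uniformly in $(t,x)$. A similar regularization is used in \cite{FMT}. \emph{We allow $\lambda=0$ only under} (H$_3$).

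Let $h=T/n$, $t_i=ih$, $I_i=(t_{i-1},t_i]$, $Q_i=I_i\times\Omega$, and $b_i=y_{i-1}+\int_{I_i}F\,dt$. If $\lambda>0$, we define $y_i\in H^1(\Omega)$ by
\begin{equation}\label{sch1}
(y_i,\psi)+\int_{Q_i}\beta^\lambda(t,x,\nabla y_i)\cdot\nabla\psi=(b_i,\psi)\quad\text{for all }\psi\in H^1(\Omega).
\end{equation}
This problem has a unique solution by the Minty--Browder theorem. If $\lambda=0$, we set
\begin{equation}\label{sch2}
y_i=\arg\min_{u\in X}\Big\{\frac12\|u-b_i\|^2+J_i(u)\Big\},\qquad J_i(u)=\int_{Q_i}j(t,x,\nabla u),
\end{equation}
with $J_i=+\infty$ outside $U$. The functional $J_i$ is convex and l.s.c.\ on $X$, because an $X$-bounded part of a sublevel set is relatively weakly compact in $W^{1,1}(\Omega)$, and the trace is weakly continuous. So $y_i=(I+\partial J_i)^{-1}b_i$. For time-independent $j$ this is the scheme of \cite{BFM}.

To attach a flux to \eqref{sch2} we use a minimax argument of Ky Fan type. Euler--Lagrange relations without growth conditions are obtained by other means in \cite{KK,HHT}.

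\head{Lemma 3.1.} \textit{Let $j$ be admissible. Let $E=Q_i$, or $E=\Omega$ if $j$ does not depend on $t$, and put $J(v)=\int_Ej(\nabla v)$. Let $D\subset\{v\in U:J(v)<\infty\}$ be convex with $0\in D$, and let $\xi\in X$, $c\in\R$ satisfy $J(v)-(\xi,v)\ge c$ on $D$. Then there is $\eta\in L^1(E)^N$ such that, for all $v\in D$,}
\[
\mathcal L(\eta,v):=J(v)-(\xi,v)-\int_E\big[j(\nabla v)+j^*(\eta)-\eta\cdot\nabla v\big]\ge c.
\]

\head{Proof.} The bracket is nonnegative and convex in $\eta$. Hence the sets $\{\eta:\mathcal L(\eta,v)\ge c-\delta\}$, $v\in D$, $\delta>0$, are weakly closed in $L^1$, and those with $v=0$ are weakly compact. It suffices to prove the finite intersection property.

For bounded $\eta$, $\mathcal L$ is finite, concave in $\eta$ and affine in $v$. Taking for $\eta$ the minimal section of $\partial j(\nabla v)$, replaced by $0$ where it is large, we see that
\[
\sup_{\eta\in L^\infty}\mathcal L(\eta,v)=J(v)-(\xi,v)\ge c.
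\]
Given $v_1,\dots,v_m\in D$, consider the convex set of all $s\in\R^m$ such that $s_k\le\mathcal L(\eta,v_k)$, $1\le k\le m$, for some bounded $\eta$. If it did not meet $(c-\delta,\infty)^m$, separation would give a convex combination $v$ of the $v_k$ with $\mathcal L(\eta,v)\le c-\delta$ for all bounded $\eta$. This is impossible.\qed

For $u\in U$ we introduce the cone of test functions
\[
\mathcal T(u)=\{\psi\in U:\ \nabla\psi=\theta\nabla u+H,\ \ 0\le\theta\in L^\infty(\Omega),\ H\in L^\infty(\Omega)^N\}.
\]
It contains $u$ and $C^1(\Ob)$.

\head{Proposition 3.2.} \textit{For each $i$ there is $\eta_i\in L^1(Q_i)^N$ such that $\eta_i\in\beta^\lambda(t,x,\nabla y_i)$ a.e., $\eta_i\cdot\nabla y_i\in L^1(Q_i)$, and}
\begin{equation}\label{disc}
(y_i-y_{i-1},\psi)+\int_{Q_i}\eta_i\cdot\nabla\psi\le\int_{I_i}(F,\psi)\quad\textit{for all }\psi\in\mathcal T(y_i).
\end{equation}
\textit{If $\bar y_i$ corresponds to $\bar b_i$, then $\|(y_i-\bar y_i)^\pm\|\le\|(b_i-\bar b_i)^\pm\|$, and hence $\|y_i-\bar y_i\|\le\|b_i-\bar b_i\|$.}

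\head{Proof.} If $\lambda>0$, then $\mathcal T(y_i)\subset H^1(\Omega)$, so \eqref{disc} holds with equality. The last assertion follows by testing with $(y_i-\bar y_i)^\pm$.

Let $\lambda=0$, $u=y_i$ and $\xi=b_i-u\in\partial J_i(u)$. Apply Lemma 3.1 with $D=\operatorname{dom}J_i$ and $c=J_i(u)-(\xi,u)$. The choice $v=u$ gives $j(\nabla u)+j^*(\eta)=\eta\cdot\nabla u$ a.e. So $\eta\in\partial j(\nabla u)$ and $\eta\cdot\nabla u\in L^1$. With $\Lambda(v)=\int_{Q_i}\eta\cdot\nabla v-(\xi,v)$, the conclusion of the lemma becomes $\Lambda(v)\ge\Lambda(u)$ on $D$.

Let $\psi\in\mathcal T(u)$, $M>0$ and $v=(1-\varepsilon)u-\varepsilon M\psi$. For small $\varepsilon$,
\[
\nabla v=\vartheta\nabla u-\varepsilon MH,\qquad0\le\vartheta(x)\le1-\varepsilon.
\]
Thus $\nabla v$ is a pointwise convex combination of $\nabla u$ and a bounded field, and $v\in D$. It follows that $\Lambda(u)+M\Lambda(\psi)\le0$. Letting $M\to\infty$ gives \eqref{disc}.

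Finally, put $\bar u=\bar y_i$ and $w=(u-\bar u)^+$. We have $J_i(u-w)+J_i(\bar u+w)=J_i(u)+J_i(\bar u)$. Adding the two subgradient inequalities gives $\|w\|^2\le(b_i-\bar b_i,w)$. The negative part is symmetric.\qed

We define $y^h(0)=y_0$, and $y^h(t)=y_i$, $\eta^h=\eta_i$ for $t\in I_i$. The dependence on $\lambda$ is not displayed. Let $G_k(s)=(|s|-k)^+\operatorname{sgn}s$.

\head{Proposition 3.3.} \textit{Uniformly in $h$ and $\lambda$, the functions $y^h$ are bounded in $L^\infty(0,T;X)$, $\sup_t\|G_k(y^h(t))\|\to0$ as $k\to\infty$, and $\nabla y^h$, $\eta^h$ are bounded and equi-integrable in $L^1(Q)$. Moreover,}
\begin{equation}\label{den}
\frac12\|y_m\|^2+\int_0^{t_m}\!\!\int_\Omega\eta^h\cdot\nabla y^h\le\frac12\|y_0\|^2+\int_0^{t_m}(F,y^h).
\end{equation}

\head{Proof.} Take $\psi=G_k(y_i)$ in \eqref{disc}. We have $\eta_i\cdot\nabla\psi\ge0$ and $(y_i-y_{i-1})\psi\ge(G_k(y_i)-G_k(y_{i-1}))\psi$. Hence
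\[
\|G_k(y_i)\|\le\|G_k(y_{i-1})\|+\int_{I_i}\|F1_{\{|y_i|>k\}}\|\,dt.
\]
For $k=0$ this gives $\|y_i\|\le R:=\|y_0\|+\|F\|_{L^1(0,T;X)}$. Therefore
\[
\|G_k(y_i)\|\le\|G_k(y_0)\|+\int_0^T\sup_{\mu(E)\le R^2/k^2}\|F(t)1_E\|\,dt,
\]
which tends to $0$ by dominated convergence. The choice $\psi=y_i$ gives \eqref{den}, so $\int_Q\eta^h\cdot\nabla y^h\le C$. By \eqref{coer}, for measurable $E\subset Q$ and all $M$,
\[
\int_E(|\nabla y^h|+|\eta^h|)\le\frac CM+\frac1M\int_Ea_{2M}.
\]
This proves equi-integrability.\qed

\subsection{Convergence of the scheme}

We can now prove the main theorem.

\head{Theorem 3.4.} \textit{Assume} (H$_1$) \textit{and} (H$_2$). \textit{Every sequence $(h,\lambda)\to(0,0)$ has a subsequence, independent of the data, with the following property. For all $y_0\in X$ and $F\in L^1(0,T;X)$,
\[
y^h\to y\ \text{ in }L^2(0,T;X),\qquad y^h(t)\wto y(t)\ \text{ in }X\text{ for every }t,
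\]
and $y$ is an energy solution to \eqref{e1}--\eqref{e3}. Two solutions obtained in this way satisfy
\begin{equation}\label{contr}
\|y(t)-\bar y(t)\|\le\|y_0-\bar y_0\|+\int_0^t\|F-\bar F\|\,ds,
\end{equation}
and the same inequality with the positive parts of all three differences.}

\head{Proof.} There are four steps. In the first three the data are fixed.

\head{Compactness.} Along a subsequence, $\eta^h\wto\eta$ in $L^1(Q)^N$. For $\psi\in C^1(\Ob)$, \eqref{disc} is an equality, since it applies to $\pm\psi$. Summing it over $i$, we see that $(y^h(t),\psi)$ converges for every $t$. Hence $y^h(t)\wto y(t)$ in $X$, where $y$ is bounded and satisfies \eqref{weak}. In particular, $y$ is weakly continuous.

By Rellich's theorem, for each $\varepsilon>0$ there are finitely many $\psi_k\in C_c^\infty(\Omega)$ such that
\[
\|u\|_{L^1(\Omega)}\le\varepsilon\|u\|_{W^{1,1}(\Omega)}+\sum_k|(u,\psi_k)|,\qquad u\in U.
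\]
Apply this to differences of the $y^h(t)$ and integrate in time. We get $y^h\to y$ in $L^1(Q)$, and we may assume convergence a.e. Also $\nabla y^h\wto\nabla y$ in $L^1(Q)^N$. By \eqref{tr} and equi-integrability, the traces converge in $L^1(\Sigma)$ to the trace of $y$, which is therefore the boundary component of $y$. The estimate of $G_k(y^h)$ now gives convergence in $L^2(0,T;X)$.

\head{Identification of the flux.} For $q\in\mathbb Q^N$ let
\[
p_q=(I+\beta)^{-1}q,\qquad\zeta_q=q-p_q\in\beta(p_q).
\]
These functions of $(t,x)$ are measurable and bounded by $|q|$. For $z_0=(t_0,x_0)\in Q$ put $C_\rho=(t_0-\rho^2,t_0+\rho^2)\times B(x_0,\rho)$. Almost every $z_0$ is a Lebesgue point, with respect to these cylinders, of $\nabla y$, $\eta$, $f$ and all $p_q$, $\zeta_q$. Fix such a point and write $P=\nabla y(z_0)$, $\eta_0=\eta(z_0)$.

Choose $0\le\chi\in C_c^\infty(B(x_0,\rho))$ with $\int\chi=1$ and $\chi+\rho|\nabla\chi|\le C\rho^{-N}$. Let $m(t)=\int(y(t,x)-P\cdot x)\chi\,dx$. By \eqref{weak},
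\[
m'=-\int(\eta-\eta_0)\cdot\nabla\chi+\int f\chi.
\]
So, for $|t-t_0|<\rho^2$,
\[
|m(t)-m(t_0)|\le C\rho\langle|\eta-\eta_0|\rangle_{C_\rho}+C\rho^2\langle|f|\rangle_{C_\rho}=o(\rho).
\]
Put $\ell(x)=m(t_0)+P\cdot x$ and $w=y-\ell$. Poincar\'e's inequality on each time slice yields
\begin{equation}\label{diff}
\langle|w|\rangle_{C_\rho}\le C\rho\langle|\nabla y-P|\rangle_{C_\rho}+o(\rho)=o(\rho).
\end{equation}

Let $S(s)=\rho\tanh(s/\rho)$ and $\Theta(s)=\int_0^sS$. Then $\Theta$ is convex, and
\[
|S(s)|\le\min(\rho,|s|),\qquad0\le\Theta(s)\le\rho|s|,\qquad0\le1-S'(s)\le\min(1,|s|/\rho).
\]
Let $0\le\phi\in C_c^\infty(C_\rho)$ satisfy $\langle\phi\rangle_{C_\rho}=1$ and $\phi+\rho|\nabla\phi|+\rho^2|\phi_t|\le C$. Put $w^h=y^h-\ell$, and $\phi^h(t,x)=\phi(t_i,x)$ for $t\in I_i$.

The function $\psi=\phi(t_i)S(y_i-\ell)$ belongs to $\mathcal T(y_i)$. We insert it in \eqref{disc} and use
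\[
(y_i-y_{i-1})S(y_i-\ell)\ge\Theta(y_i-\ell)-\Theta(y_{i-1}-\ell).
\]
After summation by parts we obtain, for small $h$,
\begin{multline*}
\int_Q\phi^hS'(w^h)\,\eta^h\cdot\nabla w^h\le\int_Q\Theta(w^h)\frac{\phi^h(t+h)-\phi^h(t)}h\\
-\int_QS(w^h)\,\eta^h\cdot\nabla\phi^h+\int_Qf\phi^hS(w^h).
\end{multline*}
Keep $\rho$ fixed and let $h\to0$. By \eqref{prod}, the right side tends to
\[
R_\rho=\int_{C_\rho}\big[\Theta(w)\phi_t-S(w)\eta\cdot\nabla\phi+f\phi S(w)\big].
\]
By \eqref{diff},
\begin{equation}\label{Rrho}
\frac{|R_\rho|}{|C_\rho|}\le C\Big\langle(1+|\eta_0|)\frac{|w|}\rho+|\eta-\eta_0|+\rho|f|\Big\rangle_{C_\rho}\to0\quad\text{as }\rho\to0.
\end{equation}

Fix $q$ and write $p=p_q$, $\zeta=\zeta_q$. The functions $p^\lambda=p+\lambda\zeta$ and $\zeta^\lambda=\zeta+\lambda p$ converge uniformly to $p$ and $\zeta$. The monotonicity of $\beta^\lambda$ gives
\[
0\le(\eta^h-\zeta^\lambda)\cdot(\nabla y^h-p^\lambda)=\eta^h\cdot\nabla w^h-\zeta^\lambda\cdot\nabla w^h+(\eta^h-\zeta^\lambda)\cdot(P-p^\lambda).
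\]
Multiply by $\phi^hS'(w^h)$, integrate, and pass to the limit using \eqref{prod}:
\[
0\le R_\rho-\int_{C_\rho}\phi S'(w)\,\zeta\cdot(\nabla y-P)+\int_{C_\rho}\phi S'(w)\,(\eta-\zeta)\cdot(P-p).
\]
Now divide by $|C_\rho|$ and let $\rho\to0$. The first two terms tend to $0$, by \eqref{Rrho} and the choice of $z_0$. In the third, $z_0$ is a Lebesgue point of $(\eta-\zeta)\cdot(P-p)$, and $\langle1-S'(w)\rangle_{C_\rho}\to0$ by \eqref{diff}. We conclude that
\[
(\eta_0-\zeta_q(z_0))\cdot(P-p_q(z_0))\ge0\qquad\text{for all }q\in\mathbb Q^N.
\]
The points $(p_q(z_0),\zeta_q(z_0))$ are dense in the graph $\beta(z_0,\cdot)$. By maximality, $\eta_0\in\beta(z_0,P)$.

\head{Energy inequality.} Let $E_M=\{|\nabla y|+|\eta|\le M\}$ and $(p,\zeta)=(\nabla y,\eta)1_{E_M}$. This is a bounded section of the graph $\beta$. With $p^\lambda,\zeta^\lambda$ defined as above,
\[
\eta^h\cdot\nabla y^h\ge\eta^h\cdot p^\lambda+\zeta^\lambda\cdot\nabla y^h-\zeta^\lambda\cdot p^\lambda.
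\]
Integrating, and letting first $h\to0$ and then $M\to\infty$, we find
\begin{equation}\label{lsc}
\int_0^t\!\!\int_\Omega\eta\cdot\nabla y\le\liminf_{h\to0}\int_0^t\!\!\int_\Omega\eta^h\cdot\nabla y^h.
\end{equation}
With \eqref{den}, this gives $\eta\cdot\nabla y\in L^1(Q)$ and \eqref{en}.

\head{Dependence on the data.} By Proposition 3.2, the discrete solutions satisfy both forms of \eqref{contr} at the nodes $t_i$. Choose a diagonal subsequence for a countable dense set of data. Along it, $y^h$ is then a Cauchy sequence in $L^2(0,T;X)$ for all data. By the previous steps its limit is an energy solution. Since a weakly continuous function is determined by its values a.e., $y^h(t)\wto y(t)$ for every $t$ along the whole subsequence. Both forms of \eqref{contr} follow by weak lower semicontinuity.\qed

\head{Remark 3.5.} The identification of the flux takes place in the interior. The proof of Theorem 3.4, with scheme \eqref{sch1}, therefore applies to the homogeneous Neumann problem on taking $\mu=dx$. For the homogeneous Dirichlet problem one also replaces $H^1$, $W^{1,1}$ and $C^1(\Ob)$ by $H^1_0$, $W^{1,1}_0$ and $C_c^1(\Omega)$.

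\section{The isotropic case}

In this section (H$_1$), (H$_2$) and (H$_4$) hold. As in \cite{BGS}, we regularize in space only. The additional difficulty here is that the regularization must respect the mass of $\mu$ on $\Gamma$.

\head{Lemma 4.1.} \textit{Let $(y,\eta)$ and $(\bar y,\bar\eta)$ be weak solutions with sources $F$ and $\bar F$. Put $w=y-\bar y$ and $\xi=\eta-\bar\eta$. Let $S\in C^1(\R)$ be bounded, with bounded derivative, and $\Theta(s)=\int_0^sS$. Then, for every $t$,}
\begin{equation}\label{chain}
\int\Theta(w(t))\,d\mu+\int_0^t\!\!\int_\Omega S'(w)\,\xi\cdot\nabla w=\int\Theta(w(0))\,d\mu+\int_0^t(F-\bar F,S(w)).
\end{equation}

\head{Proof.} Let $\varrho$ be a radial mollifier, supported in the closed unit ball and positive inside it. Put $\varrho_\varepsilon=\varepsilon^{-N}\varrho(\cdot/\varepsilon)$, $\Omega_\varepsilon=\{x\in\Omega:\operatorname{dist}(x,\Gamma)>\varepsilon\}$ and $Z=\Omega_\varepsilon\cup\Gamma$. The function $\theta=1-\varrho_\varepsilon*1_{\Omega_\varepsilon}$ equals $1$ on $\Gamma$ and $0$ on $\Omega_{2\varepsilon}$. For $x\in\Ob$ define
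\[
k(z,x)=\begin{cases}\varrho_\varepsilon(z-x),&z\in\Omega_\varepsilon,\\[4pt]
\theta(x)\,\dfrac{\varrho((z-x)/4\varepsilon)}{\int_\Gamma\varrho((z'-x)/4\varepsilon)\,d\sigma(z')},&z\in\Gamma,\end{cases}
\]
where the second expression is $0$ if $\theta(x)=0$. Near $\Ob\cap\operatorname{supp}\theta$ the denominator is comparable to $\varepsilon^{N-1}$. Hence $k(z,\cdot)\in C^1(\Ob)$, $k=0$ for $|z-x|\ge4\varepsilon$, $k\le C\varepsilon^{1-N}$ for $z\in\Gamma$, and
\[
\int_Zk\,d\mu(z)=1,\qquad\int_Z|\nabla_xk|\,d\mu(z)\le\frac C\varepsilon,\qquad m(z):=\int k\,d\mu(x)\ge c_0>0.
\]

For $v\in X$ set
\[
v_\varepsilon(z)=\frac{(v,k(z,\cdot))}{m(z)},\qquad\Pi_\varepsilon v(x)=\int_Zk(z,x)S(v_\varepsilon(z))\,d\mu(z).
\]
As $\varepsilon\to0$, we have $\int_Zm\,\Theta(v_\varepsilon)\,d\mu\to\int\Theta(v)\,d\mu$, and $\Pi_\varepsilon v\to S(v)$ in $X$. Indeed, this is clear for continuous $v$, and both expressions are Lipschitz in $v\in X$, uniformly in $\varepsilon$, by Jensen's inequality.

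Use \eqref{weak} with $\psi=k(z,\cdot)$, apply the chain rule in $t$ for each $z$, and integrate over $Z$. With $\phi_\varepsilon=\Pi_\varepsilon w$ we obtain
\[
\Big[\int_Zm\,\Theta(w_\varepsilon)\,d\mu\Big]_0^t+\int_0^t\!\!\int_\Omega\xi\cdot\nabla\phi_\varepsilon=\int_0^t(F-\bar F,\phi_\varepsilon).
\]
Away from $\Gamma$ we have $\phi_\varepsilon=\varrho_\varepsilon*S(\varrho_\varepsilon*w)$, so $\nabla\phi_\varepsilon\to S'(w)\nabla w$ in measure on $Q$. By Vitali's theorem, it remains to show that $\xi\cdot\nabla\phi_\varepsilon$ is equi-integrable.

Fix $(t,x)$, let $B=\Omega\cap B(x,\kappa\varepsilon)$, and let $c$ be given by \eqref{poi} for $w(t)$. Then $|w_\varepsilon(z)-c|\le C\varepsilon\langle|\nabla w|\rangle_B$ for $|z-x|<4\varepsilon$. Since $\int_Z\nabla_xk\,d\mu(z)=0$, we may subtract $S(c)$ in the formula for $\nabla\phi_\varepsilon$. As $S$ is bounded and Lipschitz, this gives
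\begin{equation}\label{grad}
|\nabla\phi_\varepsilon|\le C(s+\bar s),\qquad s=\min\{(\kappa\varepsilon)^{-1},\langle|\nabla y|\rangle_B\},
\end{equation}
where $\bar s$ is defined in the same way from $\bar y$.

Suppose $s>0$ and $|r|=s/2$. At points $x'\in B$ where $|\nabla y|\ge s/2$, convexity and \eqref{iso2} give
\[
j(t,x',\nabla y)\ge\frac{2|\nabla y|}s\,j\Big(t,x',\frac{s\nabla y}{2|\nabla y|}\Big)\ge\frac{2|\nabla y|}s\big(j(t,x,r/K)-a(t,x)\big)^+.
\]
These points contribute at least $s/2$ to $\langle|\nabla y|\rangle_B$. Averaging over $B$, we get $j(t,x,r/K)\le\langle j(\nabla y)\rangle_B+a(t,x)$. Young's inequality now yields
\[
\frac{s\,|\eta(t,x)|}{2K}\le j^*(t,x,\eta)+\langle j(\nabla y)\rangle_B+a(t,x).
\]
By \eqref{iso1}, $j(\nabla y)$ and $j^*(\eta)$ are integrable, so the right side converges in $L^1(Q)$ as $\varepsilon\to0$. The products $\bar s|\eta|$, $s|\bar\eta|$ and $\bar s|\bar\eta|$ are estimated in the same way. With \eqref{grad}, this proves equi-integrability.\qed

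\head{Theorem 4.2.} \textit{Assume} (H$_1$), (H$_2$) \textit{and} (H$_4$). \textit{For all data \eqref{data} there is exactly one weak solution. It belongs to $C([0,T];X)$ and satisfies \eqref{en} with equality. Moreover, $\sup_t\|y^h(t)-y(t)\|\to0$ as $(h,\lambda)\to(0,0)$.}

\head{Proof.} Since $\xi\cdot\nabla w\ge0$, uniqueness follows from \eqref{chain} with $S=\tanh$. Next take $\bar y=0$, $\bar\eta=0$ and $S(s)=M\tanh(s/M)$, and let $M\to\infty$. This gives equality in \eqref{en}. So $\|y(\cdot)\|$ is continuous, and $y\in C([0,T];X)$.

By uniqueness, the whole family $y^h$ converges as in Theorem 3.4. Let $\tau_h\to t$. The equi-integrability of $\eta^h$ gives $y^h(\tau_h)\wto y(t)$. By \eqref{den}, \eqref{lsc} applied at times below $t$, and the energy equality, $\limsup\|y^h(\tau_h)\|\le\|y(t)\|$. Thus $y^h(\tau_h)\to y(t)$ in $X$, which proves uniform convergence.\qed

\section{The subdifferential approach}

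We now assume (H$_5$) and take $\lambda=0$. No symmetry or isotropy is imposed. Define
\[
\Phi_t(u)=\int_\Omega\big(1+j(t,x,\nabla u)\big)dx\quad\text{for }u\in U,
\]
and $\Phi_t=+\infty$ elsewhere in $X$. By \eqref{time}, $\Phi_t\le e^{A(t)-A(s)}\Phi_s$ for $s\le t$. The next estimate is of a familiar type for time-dependent subdifferentials, see \cite{Ken}. Theorem 3.4 shows that the abstract solution has a flux.

\head{Theorem 5.1.} \textit{Assume} (H$_5$), \textit{$\Phi_0(y_0)<\infty$ and $F\in L^2(0,T;X)$. Then $y^h$ converges in $X$, uniformly in $t$, to a strong energy solution $y$, and $\Phi_t(y(t))$ is essentially bounded. This $y$ is the only function in $W^{1,2}([0,T];X)$ such that $y(0)=y_0$ and}
\begin{equation}\label{sub}
F(t)-y_t(t)\in\partial\Phi_t(y(t))\quad\textit{for a.e. }t.
\end{equation}

\head{Proof.} Put $\Phi^i=h^{-1}\int_{I_i}\Phi_t\,dt$, $\Phi^0=\Phi_0$ and $d_i=(y_i-y_{i-1})/h$. Then $\Phi^i\le e^{\delta_i}\Phi^{i-1}$, where $\delta_i=A(t_i)-A(t_{i-2})$ and $t_{-1}:=0$. Note that $\sum_i\delta_i\le2(A(T)-A(0))$. By \eqref{sch2},
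\begin{equation}\label{dvi}
\int_{I_i}\big[(F-d_i,v-y_i)+\Phi_t(y_i)\big]dt\le\int_{I_i}\Phi_t(v)\,dt,\qquad v\in X.
\end{equation}
The choice $v=y_{i-1}$ gives
\[
\frac h2\|d_i\|^2+\Phi^i(y_i)\le e^{\delta_i}\Phi^{i-1}(y_{i-1})+\frac12\int_{I_i}\|F\|^2dt.
\]
Iteration gives $\Phi^i(y_i)\le C$, and summation then gives $h\sum_i\|d_i\|^2\le C$.

Consequently the energy solution of Theorem 3.4 lies in $W^{1,2}([0,T];X)$, and the difference quotients converge weakly to $y_t$ in $L^2(0,T;X)$. The convergence of $y^h$ is uniform, because $\|y^h(t)-y^h(s)\|\le C(|t-s|+h)^{1/2}$. By lower semicontinuity, $\Phi_t(y(t))\le C$ a.e.

Sum \eqref{dvi} over the intervals $I_i\subset(s,s+\delta)$ and let $h\to0$:
\[
\int_s^{s+\delta}\big[(F-y_t,v-y)+\Phi_t(y)\big]dt\le\delta\,e^{A(s+\delta)-A(s)}\Phi_s(v).
\]
Divide by $\delta$ and let $\delta\to0$. This gives \eqref{sub} at each continuity point of $A$ that is a Lebesgue point of $F-y_t$ and of $\Phi_t(y(t))$. The monotonicity of $\partial\Phi_t$ gives uniqueness for \eqref{sub}, and hence convergence of the whole family.\qed

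Let $\overline\Phi_t$ be the l.s.c.\ envelope in $X$ of the functional equal to $\Phi_t$ on $C^1(\Ob)$ and to $+\infty$ elsewhere. For a.e.\ $t$, $\Phi_t$ is l.s.c., so $\Phi_t\le\overline\Phi_t$. We say that there is \emph{no gap} if $\overline\Phi_t=\Phi_t$ for a.e.\ $t$. The two functionals correspond to Zhikov's $W$- and $H$-solutions \cite{Zh,AZ}.

\head{Theorem 5.2.} \textit{Assume} (H$_5$).

(i) \textit{If there is no gap, the energy solution is unique for all data \eqref{data}, and it belongs to $C([0,T];X)$.}

(ii) \textit{If $j$ does not depend on $t$ and there is a gap, there are $y_0$ of finite energy and a constant $F\in X$ for which two different strong energy solutions exist.}

\head{Proof.} (i) Let $y$ be an energy solution. Let $v$ be continuous and piecewise affine in $t$, with values in $C^1(\Ob)$. Compute $(y(t),v(t))$ from \eqref{weak}, and use \eqref{en} and $\eta\cdot\nabla(y-v)\ge j(\nabla y)-j(\nabla v)$. The result is
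\begin{multline}\label{rel}
\frac12\|y(t)-v(t)\|^2+\int_0^t\Phi_s(y)\,ds\\
\le\frac12\|y_0-v(0)\|^2+\int_0^t\big[\Phi_s(v)+(F-v_t,y-v)\big]ds.
\end{multline}

Let $\hat y$ be given by Theorem 5.1 for data $\hat y_0\in C^1(\Ob)$ and $\hat F\in L^2(0,T;X)$. Choose $s_i\in I_i$ and $v_i\in C^1(\Ob)$ such that
\[
\|v_i-\hat y(s_i)\|\le h,\qquad\Phi_{s_i}(v_i)\le\frac1h\int_{I_i}\Phi_s(\hat y)\,ds+h.
\]
This is possible because there is no gap. Put $s_0=0$ and $v_0=\hat y_0$. Let $v$ be the piecewise affine function with $v(0)=v_0$ and $v(t_{i+1})=v_i$ for $0\le i<n$. As $h\to0$, $v\to\hat y$ uniformly. Also $v_t$ is bounded in $L^2(0,T;X)$, so $v_t\wto\hat y_t$.

For $s\in I_{i+1}$, $i\ge1$, the function $v(s)$ is a convex combination of $v_{i-1}$ and $v_i$, and $t_{i-2}\le s_{i-1}\le s_i\le s$. Convexity, \eqref{time} and the boundedness of $\Phi_s(\hat y)$ therefore give
\[
\int_0^t\Phi_s(v)\,ds\le\int_0^t\Phi_s(\hat y)\,ds+Ch.
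\]
So \eqref{rel} holds with $v=\hat y$. Combining it with \eqref{sub} for $\hat y$, we obtain
\[
\frac12\|y(t)-\hat y(t)\|^2\le\frac12\|y_0-\hat y_0\|^2+\int_0^t(F-\hat F,y-\hat y)\,ds.
\]
Hence $\sup_t\|y-\hat y\|\le\|y_0-\hat y_0\|+2\|F-\hat F\|_{L^1(0,T;X)}$. The data $(\hat y_0,\hat F)$ are dense, and (i) follows.

(ii) The functionals $\Phi$ and $\overline\Phi$ are proper, convex and l.s.c. They agree at $0$ but are not equal, so their subdifferentials differ. By maximal monotonicity \cite{Br}, there are $u$ and $\xi\in\partial\overline\Phi(u)$ with $\xi\notin\partial\Phi(u)$.

Apply Lemma 3.1 with $E=\Omega$, $D=C^1(\Ob)$ and $c=\overline\Phi(u)-|\Omega|-(\xi,u)$. Since $D$ is a linear space, we get
\[
\int_\Omega\eta\cdot\nabla v=(\xi,v)\quad\text{for }v\in D,\qquad\overline\Phi(u)-|\Omega|+\int_\Omega j^*(\eta)\le(\xi,u).
\]
Take $v_n\in D$ with $v_n\to u$ in $X$ and $\Phi(v_n)\to\overline\Phi(u)$. Then $\nabla v_n\wto\nabla u$ in $L^1$, and
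\[
\limsup_n\int_\Omega\big[j(\nabla v_n)+j^*(\eta)-\eta\cdot\nabla v_n\big]\le0.
\]
By lower semicontinuity, $\eta\in\partial j(\nabla u)$ a.e. Moreover,
\[
\int_\Omega\eta\cdot\nabla u=\Phi(u)-|\Omega|+\int_\Omega j^*(\eta)\le(\xi,u).
\]
Thus $y\equiv u$ is a strong energy solution for $y_0=u$, $F\equiv\xi$. It does not satisfy \eqref{sub}, so Theorem 5.1 gives a second one.\qed

\head{Remark 5.3.} There is no gap if $j$ does not depend on $x$. We recall the classical argument (compare \cite[Chapter X]{ET}). By truncation we may suppose that $u$ is bounded. Let $\{\chi_l\}$ be a smooth partition of unity on $\Ob$, and put $u_n=\sum_l\chi_lu_{n,l}$, where $u_{n,l}$ are mollifications of inward translates of $u$. Then $u_n\to u$ in $W^{1,1}(\Omega)$ with a uniform bound, hence in $X$. Also $\nabla u_n=\sum_l\chi_l\nabla u_{n,l}+e_n$, where $e_n$ is uniformly bounded and tends to $0$ in measure. Jensen's inequality gives $\limsup_n\Phi_t((1-\varepsilon)u_n)\le\Phi_t(u)$, and we let $\varepsilon\to0$.

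\head{Remark 5.4.} If there is no gap and \eqref{sym} holds, every strong solution is an energy solution, and is therefore unique. To see this, fix a.e.\ $t$ and take smooth $v_n\to y(t)$ with $\Phi_t(v_n)\to\Phi_t(y(t))$. Lower semicontinuity on a measurable set $E$ and on its complement gives $\int_Ej(\nabla v_n)\to\int_Ej(\nabla y)$. We have
\[
|\eta\cdot\nabla v_n|\le j^*(\eta)+(1+\gamma_1)j(\nabla v_n)+\gamma_2.
\]
Splitting $\Omega$ along $\{|\eta|>M\}$, we may thus pass to the limit in $\int\eta\cdot\nabla v_n=(F-y_t,v_n)$. This gives \eqref{en} with equality.

\medskip

The first two examples below use Zhikov's configuration \cite{Zh}. Let $\Omega$ be the unit disc in $\R^2$. Let $\chi$ be a continuous odd function on $\Gamma$, supported in $\{|x_1|\le|x_2|/2\}$, with $x_2\chi\ge0$ and $\int_\Gamma|\chi|\,d\sigma=1$. Put
\[
\mathbf b(x)=\chi\Big(\frac x{|x|}\Big)\frac x{|x|^2},\qquad u_0(x)=\max\Big\{-1,\min\Big\{1,\frac{x_2}{|x_1|}\Big\}\Big\}.
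\]
Then $u_0\in W^{1,p}(\Omega)$ for $p<2$, $\mathbf b\cdot\nabla u_0=0$ and $\int_\Gamma\chi u_0\,d\sigma=1$. In polar coordinates one finds
\begin{equation}\label{bb}
\int_\Omega\mathbf b\cdot\nabla v\,dx=\int_\Gamma\chi v\,d\sigma\qquad\text{for }v\in C^1(\Ob).
\end{equation}

\paragraph{A double phase flow}

Let $1<p<2$, $q>3$, and
\[
j(x,r)=|r|^p+\alpha(x)|r|^q,\qquad\alpha(x)=(|x_2|-|x_1|)^+.
\]
Then $\Phi(u_0)<\infty$ and $\alpha^{-1/q}\mathbf b\in L^{q'}(\Omega)^2$. Suppose that smooth $v_n$ converge to $u_0$ in $X$ with $\Phi(v_n)$ bounded. Then $\alpha^{1/q}\nabla v_n\wto0$ in $L^q$, and \eqref{bb} gives $0=1$ in the limit. Hence there is a gap, and Theorem 5.2(ii) yields two strong energy solutions with the same data.

This $j$ satisfies all the hypotheses of \cite[Theorem 4.4]{BFM}. So the uniqueness stated there fails in general, and Remark 5.4 gives a corrected form. Since $\alpha$ is Lipschitz and $q-p$ can be arbitrarily close to $1$, the constant in the condition $q\le p+1$ allowed by Theorem 4.2 cannot be increased.

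\paragraph{A non-symmetric flow}

Without \eqref{sym}, the energy inequality is needed in Theorem 5.2(i) even if $j=j(r)$. Let $1<p<2<q$, and
\[
j(r)=|r|^p+\operatorname{dist}(r,\mathcal K)^q,\qquad\mathcal K=\{r:r_2\ge|r_1|\}.
\]
Both $\nabla u_0$ and $\mathbf b$ take values in the self-dual cone $\mathcal K$. Hence $\Phi(u_0)<\infty$, and for each $\delta>0$,
\[
\mathbf b\cdot r+\delta j(r)\ge-C_\delta|\mathbf b|^{q'}\in L^1(\Omega).
\]
So $\int\mathbf b\cdot\nabla u+\delta\Phi(u)$ is weakly l.s.c. Letting $\delta\to0$, we see that $\int\mathbf b\cdot\nabla u$ is weakly l.s.c.\ on the sublevel sets of $\Phi$. Therefore $\frac12\|u\|^2+\Phi(u)$ has a minimizer $u$ in the set
\[
\Big\{u:\ \Phi(u)<\infty,\ \ \int_\Omega\mathbf b\cdot\nabla u\,dx\le\int_\Gamma\chi u\,d\sigma-1\Big\}.
\]
This set contains $u_0$ but not $0$. By \eqref{bb}, it is invariant under addition of functions in $C^1(\Ob)$.

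Since $|\nabla j(r+r')|\le C(1+j(r))$ for $|r'|\le1$, we may differentiate in these directions. With $\eta=\nabla j(\nabla u)$ we get
\[
(u,\psi)+\int_\Omega\eta\cdot\nabla\psi=0\quad\text{for }\psi\in C^1(\Ob),\qquad\eta\cdot\nabla u\le q\,j(\nabla u)\in L^1(\Omega).
\]
Thus $y\equiv u$ is a strong solution for $y_0=u$, $F\equiv-u$. It violates \eqref{en}, because $u\ne0$. So it differs from the strong solution of Theorem 5.1, although there is no gap.

\paragraph{The total variation flow}

Theorem 3.4 does not extend to linear growth. The obstruction is the boundary detachment studied in \cite{GNRS}, and here is a short instance. Take $\Omega=(-2,2)$, $j(r)=|r|$, $y_0=0$, $f=0$ and $g=2$. Suppose that an energy solution $y$ exists. The derivation of \eqref{rel} remains valid.

Let $V\in X$ equal $\frac12$ in $\Omega$ and $1$ on $\Gamma$. Choose smooth $V_n\to V$ in $X$ with $\int|V_n'|=1$. We have
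\[
(F-V,V)=1,\qquad(F-V,y)=\int_\Omega\frac x2\,y_x\,dx\le\int_\Omega|y_x|\,dx.
\]
Taking $v=tV_n$ in \eqref{rel} and letting $n\to\infty$, we obtain $y(t)=tV$. This is impossible, since the boundary component of $V$ is not its trace.

\paragraph{Final remarks}

Under (H$_1$) and (H$_2$) alone, Theorem 3.4 gives convergence along a subsequence. We do not know whether the whole family \eqref{sch2} always converges. We also leave open the uniqueness of energy solutions when $j=j(t,r)$ is both anisotropic and merely measurable in $t$, a case covered by neither Theorem 4.2 nor Theorem 5.2.

\end{document}
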